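\documentclass[aps,prb,onecolumn,amsmath,amssymb]{revtex4-2}
\begin{document}

\title{Dephasing time at intermediate temperatures beyond logarithmic accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the weak localization magnetoconductivity of a two-dimensional
Fermi liquid beyond logarithmic accuracy, for any value of $T\tau$ and of the
spin exchange constant $F_0^\sigma$. The inelastic kernel is found in
elementary functions, and the infrared cutoff of the existing theory is
replaced by explicit decay functions of the singlet and triplet Cooperons in a
magnetic field. The dephasing times measured in weak and strong fields differ
even in the diffusive limit, where the $T^2$ term of the rate contains
$\ln(E_F/T)$ rather than $\ln(E_F\tau)$. Near the Stoner instability the
leading logarithm itself changes: there are two rates, proportional to
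$\ln[g/(1+F_0^\sigma)]$ and $\ln[g(1+F_0^\sigma)^{1/3}]$, where $g$ is the
dimensionless conductance.
\end{abstract}

\maketitle

{\em Introduction} -- The dephasing time $\tau_\varphi$ extracted from weak
localization is a standard test of the theory of electron-electron scattering
in two dimensions \cite{aak,aar,aag,esh}. The result that covers both
interaction channels at any product of the temperature $T$ and the elastic
time $\tau$ is due to Narozhny, Zala, and Aleiner (NZA) \cite{nza}. It has
logarithmic accuracy, because a divergent golden rule integral is cut off by
hand at $1/\tau_\varphi$ and its kernel is approximated. In the diffusive
limit the relative error is of order $1/\ln g$, which is not small in real
samples.

Later work went further in special cases. Marquardt {\em et al.} \cite{mar}
found the next term for the Coulomb interaction in the diffusive limit, with
the magnetic field represented by an exponential factor. Nonlogarithmic terms
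are also known in clean systems \cite{lia,boe}. Davis and Foster \cite{dav}
treated the triplet channel in wires by a cumulant expansion, modeling it as a
scalar diffusive bath, and noted that this expansion is ultraviolet divergent
in two dimensions. To our knowledge, the triplet contribution in two
dimensions is known only with a cutoff \cite{cas,nza,bur}.

In this paper we remove the cutoff and evaluate the kernel exactly. We keep
both channels, the spin structure of the exchange field, and the orbital
effect of the magnetic field, at arbitrary $T\tau$. The main result is
Eq.~(\ref{main}). At fixed $F_0^\sigma$ it determines the dephasing times with
a relative error of order $1/\ln^2g$ in the diffusive limit, and with a smaller
error in the ballistic limit.

We use the model of NZA: spin-$1/2$ electrons with short-range disorder, the
screened Coulomb interaction, and one Fermi liquid constant $F_0^\sigma>-1$.
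Spin-orbit scattering, Zeeman splitting, and interaction in the Cooper channel
are left out. Let $\nu$ be the density of states of both spins, $D$ the
diffusion constant, $E_F=v_Fk_F/2$, $g=2\pi\nu D=2E_F\tau$, and
$\Omega_H=4DeH/\hbar c$. We set $\hbar=1$ except in the conductivity, and write
\begin{equation}
a=1+F_0^\sigma,\qquad \lambda=\frac{F_0^\sigma}{a},\qquad
\kappa=\frac{(F_0^\sigma)^2}{a(1+a)},\qquad K=1+3\kappa .
\end{equation}
We assume
\begin{equation}
\Omega_H,\ 1/\tau_\varphi\ \ll\ \omega_1\equiv\min(T,\,1/\tau,\,a/\tau),
\end{equation}
and drop terms that are small as a power of these ratios, of $1/g$, or of
$1/ga$.

Since the decay of coherence is not exponential, the observable has to be
specified first. The magnetoconductivity $\Delta\sigma=\sigma(H,T)-\sigma(0,T)$
is a sum over closed diffusive paths of duration $t$ \cite{aak,aar},
\begin{equation}
\Delta\sigma=\frac{e^2}{2\pi^2\hbar}\left\langle\int_0^\infty\frac{dt}{t}
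\left[{\cal C}(t;0)-\frac{\Omega_Ht/2}{\sinh(\Omega_Ht/2)}\,{\cal C}(t;H)\right]
\right\rangle_\epsilon .
\label{mc}
\end{equation}
Here ${\cal C}$ is the factor by which interaction reduces the Cooperon, and
$\langle\dots\rangle_\epsilon$ is the energy average with the weight
$1/[4T\cosh^2(\epsilon/2T)]$. Following NZA, we define two times by the strong
and weak field limits,
\begin{equation}
\Delta\sigma=\frac{e^2}{2\pi^2\hbar}\ln\frac{\Omega_H\tau_\varphi^H}{4e^{\bf C}}
\quad(\Omega_H\tau_\varphi\gg1),\qquad
\Delta\sigma=\frac{e^2}{48\pi^2\hbar}(\Omega_H\tau_\varphi^T)^2
\quad(\Omega_H\tau_\varphi\ll1),
\label{def}
\end{equation}
where ${\bf C}$ is Euler's constant. The same definitions applied before the
energy average give times $\tau^{H}(\epsilon)$ and $\tau^{T}(\epsilon)$, and
\begin{equation}
\ln\tau_\varphi^H=\langle\ln\tau^H(\epsilon)\rangle_\epsilon,\qquad
(\tau_\varphi^T)^2=\langle[\tau^T(\epsilon)]^2\rangle_\epsilon .
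\label{av}
\end{equation}

To find ${\cal C}$ we divide the fluctuations at a frequency $\omega_0$ such
that $\Omega_H,1/\tau_\varphi\ll\omega_0\ll\omega_1$. Those with
$|\omega|<\omega_0$ are classical and diffusive. Those with $|\omega|>\omega_0$
cause real transitions, and multiply ${\cal C}$ by $e^{-\gamma_>t}$ with the
golden rule rate \cite{aar,aag,nza}
\begin{equation}
\gamma_>=\int_{\omega_0}^\infty d\omega\,\omega A(\omega)N(\epsilon,\omega),\qquad
N=\coth\frac{\omega}{2T}-\frac12\sum_\pm\tanh\frac{\omega\pm\epsilon}{2T}.
\label{fast}
\end{equation}
This rate does not depend on spin. Diagrams in which a fast fluctuation joins
the two interfering amplitudes are not proportional to $t$, and are smaller by
$1/\omega_0t$ up to logarithms \cite{aag,mar}. We calculate the two parts in
turn and verify that $\omega_0$ cancels.

\medskip
{\em Calculation of the kernel} -- We start from the integral representation
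of Refs.~\cite{nza,zna}, $A=A_S+3A_T$, where
\begin{equation}
A_T=\frac{2\nu}{\pi}\int\frac{d^2q}{(2\pi)^2}
[{\rm Re}\,\langle D\rangle]^2|{\cal D}^R|^2,\qquad
{\cal D}^R=-\frac{\lambda/\nu}{1+i\lambda\omega\langle D\rangle},\qquad
\langle D\rangle=\frac{1}{\sqrt{(1/\tau-i\omega)^2+v_F^2q^2}-1/\tau}.
\label{ker}
\end{equation}
The singlet kernel $A_S$ is the limit $a\to\infty$, in which
$\lambda,\kappa\to1$.

Let $w=\omega\tau$. The imaginary part of the expression under the square root
does not depend on $q$, so the root can be written as $(u-iw/u)/\tau$ with real
$u\ge1$. Then
\begin{equation}
(v_F\tau q)^2=\frac{(u^2-1)(u^2+w^2)}{u^2},\qquad
\langle D\rangle=\frac{\tau u}{P},\qquad
{\cal D}^R=-\frac{\lambda P}{\nu Q},
\end{equation}
with $P=u(u-1)-iw$ and $Q=P+i\lambda wu$. Using $\pi^2\nu v_F^2=2\pi E_F$, we
obtain the integral of a rational function,
\begin{equation}
A_T=\frac{\lambda^2}{2\pi E_F}\int_1^{\Lambda\tau}du\,
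\frac{u(u-1)^2(u^4+w^2)}{P\bar PQ\bar Q}.
\label{rat}
\end{equation}
The bar conjugates the coefficients of a polynomial, and $\Lambda/v_F$ is the
ultraviolet momentum cutoff.

The roots of $P$ and $Q$ are, respectively,
\begin{equation}
x_\pm=\tfrac12\left[1\pm\sqrt{1+4iw}\right],\qquad
y_\pm=\tfrac12\left[1-i\lambda w\pm\sqrt{(1-i\lambda w)^2+4iw}\right].
\end{equation}
At a root $x$ one has $\bar P=2iw$, $Q=i\lambda wx$, $\bar Q=iw(2-\lambda x)$,
and $x^4+w^2=x^2P'$. At a root $y$ one has $P=-i\lambda wy$,
$\bar P=iw(2-\lambda y)$, $\bar Q=2iw(1-\lambda y)$, and
$y^4+w^2=(1-i\lambda w)y^2Q'$. The residues of the integrand are therefore
\[
\frac{1}{2i\lambda w(2-\lambda x)},\qquad
-\frac{(1-i\lambda w)(1-\lambda y)}{2i\lambda w(2-\lambda y)},
\]
and their complex conjugates. They add up to one, since the integrand behaves
as $1/u$ at infinity. Integration gives, at any $\omega\tau$,
\begin{equation}
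A_T=\frac{\lambda^2}{2\pi E_F}\ln(\Lambda\tau)
-\frac{\lambda}{\pi g\omega}\,{\rm Im}\sum_\pm\left[
\frac{\ln(1-x_\pm)}{2-\lambda x_\pm}
-\frac{(1-i\lambda w)(1-\lambda y_\pm)}{2-\lambda y_\pm}\ln(1-y_\pm)\right].
\label{exact}
\end{equation}
The logarithms take principal values. For $\lambda=1$ the root $y=1$ does not
contribute.

Momenta of the order of $k_F$ or of the screening wave number $q_s$ lie outside
the range of Eq.~(\ref{ker}). Their contribution to $A$ depends on neither
$\omega$ nor $\tau$, so it only fixes the cutoffs of the two channels. These
enter through a single nonuniversal energy $E_*$,
\begin{equation}
(1+3\lambda^2)\ln E_*=\ln\Lambda_S+3\lambda^2\ln\Lambda_T .
\end{equation}
For a dense Coulomb gas $\lambda\to0$, and the screening factor
$q_s^2/(q+q_s)^2$ gives $\ln E_*=\ln(v_Fq_s)-1$.

For small $w$ the roots are $x_-\simeq y_-\simeq-iw$, $x_+\simeq1+iw$, and
$y_+\simeq1+iw/a$. The identities $P(1)=-iw$ and $Q(1)=-iw/a$ then give
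$\ln(1-x_+)\simeq\ln w-i\pi/2-iw$ and $\ln(1-y_+)\simeq\ln(w/a)-i\pi/2-iw$.
Substitution in Eq.~(\ref{exact}) yields
\begin{equation}
A_T\simeq\frac{\kappa}{2g\omega}
+\frac{\lambda^2}{2\pi E_F}\left[\ln\frac{\Lambda}{\omega}+r(a)\right],\qquad
r(a)=\frac{a}{1+a}+\frac{1+2a}{(1+a)^2}\ln a .
\label{small}
\end{equation}
The first term is the known diffusive kernel. The logarithm in the second term
does not saturate at $\omega\sim1/\tau$, as it does in the approximation of
NZA. The reason is the static expansion
$\langle D\rangle=1/Dq^2+\tau/2+\dots$. It leaves a term $\tau/Dq^2$ in
$\langle D\rangle^2$, whose integral is logarithmic down to $Dq^2\sim\omega$.

For $w\to\infty$, the integrand of Eq.~(\ref{rat}) tends to
$u/(u^2+\lambda^2w^2)$ in the dominant region $u\gg\sqrt w$, and
\begin{equation}
A_T=\frac{\lambda^2}{2\pi E_F}\ln\frac{\Lambda}{|\lambda|\omega}
+{\cal O}\left(\frac{1}{g\omega}\right).
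\label{large}
\end{equation}

The singular part $K/2g\omega$ of the full kernel is integrated in
Eq.~(\ref{fast}) with the help of
$\int_{\omega_0}^\infty N\,d\omega\simeq2T\ln[2T\cosh(\epsilon/2T)/\omega_0]$.
Thus
\begin{align}
\gamma_>&=\frac{KT}{g}\ln\frac{T}{\omega_0}+\Gamma(\epsilon),\label{gfast}\\
\Gamma(\epsilon)&=\frac{KT}{g}\ln\left(2\cosh\frac{\epsilon}{2T}\right)
+\int_0^\infty d\omega\,N(\epsilon,\omega)
\left[\omega A(\omega)-\frac{K}{2g}\right].
\label{Gamma}
\end{align}
The last integral converges at both ends and contains the whole crossover in
$T\tau$.

\medskip
{\em Calculation of the decay function} -- The slow fluctuations are a Gaussian
scalar potential and a Gaussian exchange field ${\bf b}({\bf r},t)$, which
couples to the spin as $\boldsymbol\sigma\cdot{\bf b}$. By the
fluctuation-dissipation theorem, each component of ${\bf b}$ has the spectrum
$2T|{\rm Im}\,{\cal D}^R/\omega|$. In the diffusive limit this spectrum and its
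time transform are
\begin{equation}
W(q,\omega)=\frac{2T}{\nu}\frac{(F_0^\sigma)^2Dq^2}{(aDq^2)^2+\omega^2},\qquad
W(q,t')=\frac{T}{\nu}\,\kappa(1+a)\,e^{-aDq^2|t'|}.
\label{noise}
\end{equation}
The limit $a\to\infty$ gives the Nyquist spectrum $2T/\nu Dq^2$ of the scalar
potential.

Consider a loop ${\bf r}(s)$, $0<s<t$. One amplitude passes the point
${\bf r}(s)$ at time $s$ and the other at time $t-s$. If $R_1$ and $R_2$ are
their spin rotations, the interference term is
$\frac12{\rm tr}\,R_2^\dagger R_1$. This is one half of the trace of
\begin{equation}
R_1\otimes R_2^\dagger={\cal T}_s\exp\left\{-i\int_0^tds\,
\big[\boldsymbol\sigma_1\cdot{\bf b}({\bf r}(s),s)
-\boldsymbol\sigma_2\cdot{\bf b}({\bf r}(s),t-s)\big]\right\}
\label{spin}
\end{equation}
multiplied by the operator that exchanges the two spins. The average of
Eq.~(\ref{spin}) is rotationally invariant, so it depends only on the total
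spin $J$. Hence
\begin{equation}
{\cal C}=\tfrac32e^{-\Phi_1(t)}-\tfrac12e^{-\Phi_0(t)} .
\label{C}
\end{equation}

As in Refs.~\cite{mar,dav}, we expand $\Phi_J$ in cumulants of the average over
closed paths. With $t_-=s-s'$ and $t_+=s+s'-t$, each component of ${\bf b}$
contributes to the first cumulant the amount
\begin{equation}
\int_0^t\!ds\int_0^t\!ds'\int\frac{d^2q}{(2\pi)^2}
\big\langle e^{i{\bf q}\cdot[{\bf r}(s)-{\bf r}(s')]}\big\rangle
\big[W(q,t_-)-\eta_JW(q,t_+)\big].
\label{cum}
\end{equation}
The two terms are the self-energy and vertex diagrams. The factor
$\eta_J=\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2/3$ equals $1/3$ for $J=1$
and $-1$ for $J=0$. For the scalar potential it is replaced by $1$.

The path average includes the Aharonov-Bohm phase. Up to a gauge factor, the
Cooperon for a displacement $r$ in time $t'$ is proportional to
$\exp[-(\Omega_Hr^2/8D)\coth(\Omega_Ht'/2)]$. The two points cut the loop into
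arcs of durations $|t_-|$ and $t-|t_-|$, whose gauge factors cancel. The
displacement is therefore Gaussian, and with $z=|t_-|/t$ and $h=\Omega_Ht$,
\begin{equation}
\big\langle e^{i{\bf q}\cdot[{\bf r}(s)-{\bf r}(s')]}\big\rangle
=e^{-Dq^2tp(z)},\qquad
p(z)=\frac{2\sinh(hz/2)\sinh[h(1-z)/2]}{h\sinh(h/2)} .
\label{p}
\end{equation}
The momentum integral in Eq.~(\ref{cum}) turns $W(q,t_\pm)$ into
\begin{equation}
\frac{T}{2g}\,\frac{\kappa(1+a)}{tp(z)+a|t_\pm|}.
\label{line}
\end{equation}

The vertex term converges without the cutoff $\omega_0$. Integrating over
$|t_+|<t-|t_-|$, with the Jacobian $1/2$, we find $-\eta_J(\kappa Tt/g)V$,
where
\begin{equation}
V(a,h)=\frac{1+a}{a}\int_0^1dz\,\ln\left[1+\frac{a(1-z)}{p(z)}\right].
\label{V}
\end{equation}

The self-energy term diverges at $t_-\to0$, and the cutoff must be imposed on
the frequency, as in Eq.~(\ref{fast}). We add and subtract
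\begin{equation}
I=t\int_{-\omega_0}^{\omega_0}\frac{d\omega}{2\pi}\int\frac{d^2q}{(2\pi)^2}\,
W(q,\omega)\,{\rm Re}\,\frac{2}{Dq^2+1/t-i\omega}.
\end{equation}
The difference converges, and equals
\[
\frac{\kappa Tt}{g}\int_0^\infty dz
\left[\frac{(1+a)(1-z)\,\theta(1-z)}{p(z)+az}-\frac{e^{-z}}{z}\right].
\]
If $I$ were cut off at $Dq^2=E_0$ instead, integration over all $\omega$ would
give $(\kappa Tt/g)\ln[(1+a)E_0t]$. The two cutoffs differ only in the region
$Dq^2,\omega\gg1/t$. There the integrand is proportional to
$d\ln(Dq^2)\,dy/[(1+y^2)(a^2+y^2)]$, with $y=|\omega|/Dq^2$. They are thus
equivalent if $\ln E_0=\ln\omega_0-\overline{\ln y}$, where the mean is taken
with this weight. From
$\int_0^\infty\ln y\,dy/(y^2+a^2)=(\pi/2a)\ln a$ we get
$\overline{\ln y}=-\ln a/(a-1)$. Finally,
$\int_0^\infty dz\,[\theta(1-z)-e^{-z}]/z={\bf C}$. The self-energy term is
therefore $(\kappa Tt/g)[\ln(\omega_0t)+{\bf C}+\Sigma]$, where
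\begin{equation}
\Sigma(a,h)=\ln(1+a)+\frac{\ln a}{a-1}
+\int_0^1dz\left[\frac{(1+a)(1-z)}{p(z)+az}-\frac1z\right].
\label{Sigma}
\end{equation}

For the scalar potential we need $\Sigma-V$ at $a\to\infty$. In this limit
$\Sigma\to\ln a-1$ and $V\to\ln a-1-\int_0^1\ln p\,dz$. When the scalar
potential, the three components of ${\bf b}$, and $\gamma_>t$ from
Eq.~(\ref{gfast}) are added, $\omega_0$ cancels, and we arrive at
\begin{equation}
\Phi_J(t)=\Gamma(\epsilon)\,t+\frac{Tt}{g}\left\{K\left[\ln(Tt)+{\bf C}\right]
+\int_0^1dz\,\ln p(z)+3\kappa\left[\Sigma(a,h)-\eta_JV(a,h)\right]\right\}.
\label{main}
\end{equation}
Together with Eqs.~(\ref{mc}), (\ref{exact}), (\ref{Gamma}), and (\ref{C}),
this gives the magnetoconductivity at any $T\tau$ and $\Omega_H\tau_\varphi$.

At $t\sim\tau_\varphi$ the terms of Eq.~(\ref{main}) that go beyond logarithmic
accuracy are of order
\begin{equation}
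\xi=\frac{KT\tau_\varphi}{g}\lesssim\frac{1}{\ln(\omega_1\tau_\varphi)} .
\end{equation}
To retain them we must check that the second cumulant is of order $\xi^2$, with
no large logarithm. The scalar potential, averaged at a fixed path, gives the
exponent $(T/g)\int ds\,\ln[\omega_0|{\bf r}(s)-{\bf r}(t-s)|^2/D]$ up to a
constant \cite{aak}. Here $\omega_0$ enters only through a term that does not
depend on the path.

For two exchange lines, let $X_1$ and $X_2$ be the denominators in
Eq.~(\ref{line}), and let $u_1$ and $u_2$ be the values of $|t_-|$. The
Gaussian path average replaces $1/X_1X_2$ by $1/(X_1X_2-X_{12}^2)$, and the
cumulant involves the difference of the two. At $H=0$, $X_{12}$ is the overlap
of the two time intervals minus $u_1u_2/t$. The field does not change the
short-time behavior. A logarithm can come only from a short self-energy line,
with $X_1\propto u_1\to0$, and there are three possibilities.
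(i) The correlation of this line with another one through the path is governed
by $X_{12}={\cal O}(u_1)$, so the difference has no $1/u_1$ singularity.
(ii) Its spin factor differs from the number $3$ only if an end of the other
line falls inside it, which costs a factor $u_1$.
(iii) If both lines are short and overlap, they contribute an amount of order
$(T/g)^2t\int du_1du_2/\max(u_1,u_2)$, which converges at short times.
The remaining singularities, from vertex lines with $t_+\to0$, are integrable.

The second cumulant thus needs no cutoff. By dimensional analysis it is
$(KTt/g)^2$ times a function of $a$ and $h$, so the error of Eq.~(\ref{main})
is ${\cal O}(\xi^2)$ at fixed $a$. For $a\ll1$, short vertex lines produce a
further logarithm, $\ln(1/a)$. They are diagonal in $J$ and exponentiate, but
the ends of a long line can change $J$. The error is then
${\cal O}[\xi^2\ln(1/a)]$.

\medskip
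{\em Results for the dephasing time} -- The weights in Eq.~(\ref{C}) satisfy
$\frac32\eta_1-\frac12\eta_0=1$. At fixed $a$ we may therefore replace
${\cal C}$ by a single exponential $e^{-\Phi}$, with $\eta_J\to1$ in
Eq.~(\ref{main}), at the cost of another ${\cal O}(\xi^2)$ error. For small $h$,
$p=z(1-z)[1-h^2z(1-z)/12]$, and
\begin{equation}
\Sigma-V=c(a)-m(a)\frac{h^2}{24},\qquad
\int_0^1dz\,\ln p=-2-\frac{h^2}{72}.
\end{equation}
The integrals (\ref{V}) and (\ref{Sigma}) are elementary at this order:
\begin{align}
c(a)&=\frac{a(2a-1)}{a-1}\ln a-\left(2a+1+\frac1a\right)\ln(1+a),\\
m(a)&=2(1+a)\int_0^1dz\left[\frac{z(1-z)}{z+a}-\frac{z^3}{(z+a)^2}\right]
=2a\left[3+4a-(1+a)(1+4a)\ln\left(1+\frac1a\right)\right].
\end{align}
Their limits $c(\infty)=-2$ and $m(\infty)=1/3$ reproduce the Coulomb terms.

In a strong field we may set ${\cal C}(t;H)=1$ in Eq.~(\ref{mc}). Then $\tau^H$
is fixed by $\int(dt/t)[e^{-\Phi}-e^{-t/\tau^H}]=0$, with $\Phi$ taken at
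$H=0$. In a weak field, expansion of Eq.~(\ref{mc}) to order $\Omega_H^2$ gives
$(\tau^T)^2=\int dt\,t\,e^{-\Phi}(1-Mt)$, where $M=(T/g)(1/3+3\kappa m)$ comes
from the field dependence of $\Phi$. We expand both conditions to first order
in $\Phi-t/\tau^{H,T}$, which is ${\cal O}(\xi)$:
\[
\int_0^\infty dt\,e^{-t/\tau^H}\left[\frac{\Phi}{t}-\frac1{\tau^H}\right]=0,\qquad
\int_0^\infty dt\,t^2e^{-t/\tau^T}\left[\frac{\Phi}{t}+M-\frac1{\tau^T}\right]=0 .
\]
The mean value of $\ln(t/\tau^{H,T})$ is $-{\bf C}$ in the first integral and
$3/2-{\bf C}$ in the second. Hence, at any $T\tau$,
\begin{subequations}
\label{times}
\begin{align}
\frac{1}{\tau^H(\epsilon)}&=\Gamma(\epsilon)
+\frac Tg\left[K\ln(T\tau^H)-2+3\kappa c\right],\\
\frac{1}{\tau^T(\epsilon)}&=\Gamma(\epsilon)
+\frac Tg\left[K\ln(T\tau^T)-\frac16+3\kappa\left(c+m+\frac32\right)\right].
\end{align}
\end{subequations}
These equations replace the self-consistency equation of NZA. The observable
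times follow from Eq.~(\ref{av}).

For the limiting cases we use
$\int_0^\infty\omega N\,d\omega=(\epsilon^2+\pi^2T^2)/2$ and define a typical
energy transfer $\bar\omega$ by
\begin{equation}
\ln\bar\omega(\epsilon)=\frac{2}{\epsilon^2+\pi^2T^2}
\int_0^\infty d\omega\,\omega N\ln\omega .
\end{equation}
In particular, $\bar\omega(0)=2^{4/3}\pi e\,G^{-12}\,T\approx1.09\,T$, where
$G$ is Glaisher's constant.

1. Diffusive limit, $T\tau\ll\min(1,a)$. Equation (\ref{small}) gives
\begin{equation}
\Gamma=\frac{KT}{g}\ln\left(2\cosh\frac{\epsilon}{2T}\right)
+\frac{\epsilon^2+\pi^2T^2}{4\pi E_F}
\left[(1+3\lambda^2)\ln\frac{E_*}{\bar\omega}+1+3\lambda^2r(a)\right].
\end{equation}
The energy dependence of the rate is relatively weak, so both averages in
Eq.~(\ref{av}) reduce to the arithmetic mean. We have
$\langle\ln[2\cosh(\epsilon/2T)]\rangle_\epsilon=1$ and
$\langle\epsilon^2\rangle_\epsilon=\pi^2T^2/3$. Keeping only the logarithm in
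the small $T^2$ term, we find
\begin{subequations}
\label{dif}
\begin{align}
\frac1{\tau_\varphi^H}&=\frac Tg\left[K\ln(T\tau_\varphi^H)-1+3\kappa(c+1)\right]
+\frac{\pi}{3}(1+3\lambda^2)\frac{T^2}{E_F}\ln\frac{E_*}{T},\\
\frac1{\tau_\varphi^T}&=\frac Tg\left[K\ln(T\tau_\varphi^T)+\frac56
+3\kappa\left(c+m+\frac52\right)\right]
+\frac{\pi}{3}(1+3\lambda^2)\frac{T^2}{E_F}\ln\frac{E_*}{T}.
\end{align}
\end{subequations}

The leading logarithm agrees with NZA. Their two times coincide in this limit,
whereas ours obey
\begin{equation}
\frac1{\tau_\varphi^T}-\frac1{\tau_\varphi^H}\simeq
\frac Tg\left[\frac{11}{6}+3\kappa\left(m+\frac32\right)\right].
\end{equation}
Their $T^2$ term has $(\pi/4)\ln(E_F\tau)$ in place of $(\pi/3)\ln(E_*/T)$. As
an illustration, take $g=100$, $F_0^\sigma=-1/2$, and $T\tau\to0$. In units of
$T/g$, Eqs.~(\ref{dif}) give the rates $4.6$ and $7.1$, against the single
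value $K\ln(ga)=7.8$ of NZA. Here $\xi$ is between $0.3$ and $0.45$, so the
next order may still be noticeable.

As a check, at $F_0^\sigma=0$, $H=0$, and $T\tau\to0$ the energy average of
Eq.~(\ref{main}) is $(Tt/g)[\ln(Tt)-1+{\bf C}]$. This is the result of
Ref.~\cite{mar} [Eq.~(12b) of the preprint of paper I], including the constant.

2. Ballistic limit, $T\tau\to\infty$ with $\tau_\varphi\gg\tau$. From
Eq.~(\ref{large}), both rates in Eq.~(\ref{times}) approach
\begin{equation}
\Gamma\simeq\frac{\epsilon^2+\pi^2T^2}{4\pi E_F}
\left[(1+3\lambda^2)\ln\frac{E_*}{\bar\omega(\epsilon)}
-3\lambda^2\ln|\lambda|\right],
\end{equation}
with corrections of order $T/g$ times logarithms. The coefficient of the large
logarithm is that of NZA. For the dense Coulomb gas at $\epsilon=0$ we get
$\Gamma=(\pi T^2/4E_F)\{\ln[v_Fq_s/\bar\omega(0)]-1\}$, which recovers the
$T^2\ln T$ and $T^2$ terms of the clean inelastic rate of Ref.~\cite{lia}.

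3. Vicinity of the Stoner instability, $T\tau\ll a\ll1$. We require
$ga\gg\ln(\tau_\varphi/\tau)$, so that the renormalization of the parameters is
small. Now $\kappa\simeq1/a$, and for $h\lesssim1$ both $\Sigma$ and $V$ equal
$\ln(1/a)+{\cal O}(1)$. The two exponentials in Eq.~(\ref{C}) can no longer be
merged. With $\ln(T\tau_\varphi)\simeq\ln(ga)$, Eq.~(\ref{main}) gives to
logarithmic accuracy $\Phi_J=t/\tau_J$, where
$1/\tau_J=(3T/ga)[\ln(ga)+(1-\eta_J)\ln(1/a)]$. That is,
\begin{equation}
\frac1{\tau_1}=\frac{3T}{ga}\ln\big(ga^{1/3}\big),\qquad
\frac1{\tau_0}=\frac{3T}{ga}\ln\frac ga .
\label{stoner}
\end{equation}
The magnetoconductivity becomes
\begin{equation}
\Delta\sigma=\frac{e^2}{2\pi^2\hbar}
\left[\tfrac32f(\Omega_H\tau_1)-\tfrac12f(\Omega_H\tau_0)\right],\qquad
f(x)=\ln x+\psi\left(\frac12+\frac1x\right),
\end{equation}
where $\psi$ is the digamma function.

The additional logarithm comes from spin modes with $1/t\ll Dq^2\ll1/at$. The
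electron crosses many wavelengths of such a mode, but the mode does not relax
while the loop is traversed. A frozen scalar potential would not dephase. A
frozen exchange field does, because it breaks time reversal symmetry. The
weights $1-\eta_J=2/3$ and $2$ are the familiar ones for static magnetic
impurities \cite{hln,vav}. A cutoff at $\omega\sim1/\tau_\varphi$ discards these
modes.

The change is of leading order. For $a=g^{-\theta}$ with $0<\theta<1$, the rates
(\ref{stoner}) are $1-\theta/3$ and $1+\theta$ in units of $(3T/ga)\ln g$. The
strong field rate is then $(1-\theta/3)^{3/2}(1+\theta)^{-1/2}$. The NZA rate is
$1-\theta$, and the two agree only to first order in $\theta$.

\medskip
{\em Summary} -- We have obtained the inelastic kernel in closed form and the
decay of the singlet and triplet Cooperons in a magnetic field. Together they
give the magnetoconductivity one order beyond logarithmic accuracy throughout
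the crossover in $T\tau$. All terms are fixed by $g$, $\tau$, and $F_0^\sigma$,
except for one constant $E_*$ in the $T^2$ term, which depends on the
interaction at short distances. The derivation is perturbative. Its error was
estimated by power counting, and the coefficient of $\xi^2$ has not been
calculated. Two consequences can be tested directly: the weak and strong field
dephasing times differ at low temperatures, and near the Stoner instability the
magnetoconductivity is governed by two different times.

\end{document}
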